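\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bz}{{\boldsymbol\zeta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\cI}{\mathit{I}}
\newcommand{\cII}{\mathit{II}}
\newcommand{\cIII}{\mathit{III}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
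\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of the Janssens--Neeb theorem on projective unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Janssens and Neeb relates the smooth projective unitary representations of a locally convex Lie group $G$ to the unitary representations of central extensions of $G$ and of its Lie algebra. We give a short, self-contained proof of all parts of this theorem. The central extension is obtained by pulling back the Hopf bundle along one orbit map, and the same construction replaces the integration theory of Lie algebra cocycles. The argument shows that the integration part of the theorem needs neither a barrelled Lie algebra nor a hypothesis on periods.
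\end{abstract}

\tableofcontents

\section*{Introduction}

A connected symmetry group $G$ of a quantum system acts on the rays of a Hilbert space $\cH$ through a homomorphism $\ol\rho\colon G\to\PU(\cH)$. The unitary operators which implement this action form a central extension $G^\sharp$ of $G$ by the circle group $\T$. To study $\ol\rho$ by infinitesimal methods, one has to know that $G^\sharp$ is a Lie group, and which representations of its Lie algebra come from the group. In finite dimensions, these questions go back to Bargmann \cite{Ba54} and Nelson \cite{Nel59}. Toledano Laredo \cite{TL99} treated them for infinite dimensional groups in the presence of commutator estimates.

For Lie groups modelled on locally convex spaces, the answer is the main theorem of Janssens and Neeb \cite[Thm.~7.3]{JN19}, stated in full as Theorem~\ref{main} below. It has three parts. Smooth projective representations of $G$ are equivalent to smooth representations of central Lie group extensions (A). For connected $G$, differentiation is fully faithful, and if $G$ is also regular, it produces regular Lie algebra representations with integral periods (B). If $G$ is 1-connected and regular with a barrelled Lie algebra, then differentiation has a left adjoint (C). The later accounts known to us, such as \cite{JN15,JN21,NR24}, quote these results from \cite{JN19}.

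The proof given here is simpler in three respects.
\begin{itemize}
\item In \cite{JN19}, the Lie group structure on $G^\sharp$ is built from a local cocycle by means of \cite[Thm.~A.4]{Ne10a}, compared for different rays, and then extended beyond the identity component. Here the manifold $G^\sharp$ is defined globally. Smoothness of the group operations and of the representation both follow from the formula for the projection onto a line (Lemma~\ref{phase}).
\item In \cite{JN19}, part C relies on the integration of Lie algebra cocycles to Lie group extensions \cite[\S\S6--7]{Ne02} and on a smoothing theorem for homotopies. We use neither. Solving the Schr\"odinger equation along the straight lines of one chart gives a local homomorphism into $\PU(\cH)$. It extends to $G$, and part A supplies the central extension.
\item In \cite{JN19}, the expression $\pi(\xi_t)v_t$ is differentiated with a product rule for two auxiliary topologies, which rests on the Banach--Steinhaus Theorem. We observe that $\pi(\zeta)v_t$ is itself a derivative of the solution map, so that it is automatically smooth (Lemma~\ref{joint}). The integration then takes place in the norm topology, and barrelledness plays no role.
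\end{itemize}
Beyond basic calculus on Lie groups and circle bundles, we use only the exponential law and the monodromy principle. Both are stated in Section~\ref{sec:prelim}, along with the definitions.

Section~\ref{sec:int} deals with differentiation and integration. Integration by means of a flat connection is the method of \cite{Mi84}, \cite{TL99} and \cite[Prop.~3.26]{JN19}. The route through a local homomorphism is familiar from \cite{Nel59,Me11}. Constructing the projective representation first and the extension afterwards is the strategy of \cite[\S5]{TL99}.

In Section~\ref{sec:ext} we construct $G^\sharp$. The idea of pulling back a prequantum bundle along an orbit map is taken from Neeb and Vizman \cite{NV03}, who use it for smooth Hamiltonian actions. The action of $G$ on $\bP(\cH)$ is in general not smooth, and Lemma~\ref{phase} makes up for this. The relation between $G^\sharp$ and prequantisation is described in \cite{JN15}, where the Lie group structure is taken as known.

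Section~\ref{sec:la} identifies the Lie algebra of $G^\sharp$ and treats periods. The categorical statements are deduced in Section~\ref{sec:main}.

\subsection*{Notation and terminology}

Manifolds are modelled on Hausdorff locally convex spaces, which need not be complete. A map is smooth if it is continuous and all its iterated directional derivatives exist and are jointly continuous. We identify the Lie algebra of $\T$ with $\R$ by means of $t\mapsto e^{2\pi it}$. Representation spaces are nonzero, and scalar products are antilinear in the first argument. We write $[v]$ for the ray through $v$, and $\ol u$ for the map on rays induced by a linear isometry $u$. The unit sphere $\bS(\cH)$ is a smooth principal $\T$-bundle over $\bP(\cH)$, the \emph{Hopf bundle}.

\section{Locally convex Lie groups and their representations}\label{sec:prelim}

In this section we recall the setting of \cite{JN19}. Throughout the paper, $G$ is a Lie group with Lie algebra $\fg$.

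\subsection{Lie groups and central extensions}

The right logarithmic derivative of a smooth curve $g_t$ in $G$ is $\delta g=\dot g\cdot g^{-1}$. It does not change if the curve is multiplied on the right by a constant. A smooth map $\gamma\colon[0,1]^2\to G$ satisfies the Maurer--Cartan equation
\begin{equation}\label{MC}
\partial_s\delta_t\gamma-\partial_t\delta_s\gamma=[\delta_s\gamma,\delta_t\gamma].
\end{equation}
The group $G$ is \emph{regular} if every $\xi\in C^\infty([0,1],\fg)$ equals $\delta g$ for a (necessarily unique) smooth curve with $g_0=\one$, and $\xi\mapsto g_1$ is smooth.

We shall use the following two standard results.

\smallskip\noindent
\emph{Exponential law} \cite[Thm.~A]{AS15}. Let $M$ be a manifold, possibly with corners, and $E$ a locally convex space. A map $f\colon M\times[0,1]\to E$ is smooth if and only if $m\mapsto f(m,\cdot)$ is a smooth map $M\to C^\infty([0,1],E)$. In particular, the evaluation map $C^\infty([0,1],E)\times[0,1]\to E$ is smooth.

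\smallskip\noindent
\emph{Monodromy principle} \cite[Ch.~II, \S VII]{Ch46}. Let $G$ be 1-connected, and let $f$ be a map from a $\one$-neighbourhood into an abstract group $\Gamma$, with $f(gh)=f(g)f(h)$ for all $g,h$ near $\one$. Then a unique homomorphism $G\to\Gamma$ agrees with $f$ near $\one$.

\begin{Definition}(Central extensions)
A \emph{central extension} of $G$ is a Lie group morphism $q\colon\hG\to G$ with central kernel $\T$ which is a smooth principal $\T$-bundle. A \emph{central extension} of $\fg$ is a morphism $q\colon\hg\to\fg$ of locally convex Lie algebras with central kernel $\R$ which has a continuous linear section $\sigma$. Thus $\hg\cong\R\oplus_\omega\fg$ for the cocycle
\[\omega(\xi,\eta)=[\sigma\xi,\sigma\eta]-\sigma[\xi,\eta].\]
\emph{Isomorphisms} of central extensions are required to induce the identity on the kernel and on the base.
\end{Definition}

\subsection{Smooth and regular representations}

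\begin{Definition}(Smooth representations)
A \emph{representation} of a central extension $\hG$ is a homomorphism $\rho\colon\hG\to\U(\cH)$ with $\rho(z)=z\one$ for $z\in\T$. A \emph{projective representation} of $G$ is a homomorphism $\ol\rho\colon G\to\PU(\cH)$. A vector or a ray is \emph{smooth} if its orbit map is smooth. We call $\rho$ \emph{smooth} if the space $\cH^\infty$ of smooth vectors is dense in $\cH$, and $\ol\rho$ \emph{smooth} if the smooth rays are dense in $\bP(\cH)$.
\end{Definition}

\begin{Definition}(Lie algebra representations)
A \emph{representation} $(\pi,V)$ of a central extension $\hg$ is a representation by skew-symmetric operators on a pre-Hilbert space $V$ with $\pi(1)=2\pi i\one$.\footnote{In \cite[Def.~7.1]{JN19} this condition is printed as $\pi(1)=\one$. The factor $2\pi i$ is dictated by the identification of the Lie algebra of $\T$ with $\R$, and it appears in \cite[\S10.1]{JN19}.} The completion of $V$ is denoted $\cH_V$. For $\bz\in\hg^n$, put $\pi_n(\bz)=\pi(\zeta_n)\cdots\pi(\zeta_1)$. We call $\pi$ \emph{continuous} if all maps $\bz\mapsto\pi_n(\bz)v$ are norm continuous. The \emph{strong topology} on $V$ is then defined by the norm and the seminorms
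\[p_B(v)=\sup_{\bz\in B}\|\pi_n(\bz)v\|,\qquad B\subseteq\hg^n\text{ bounded},\ n\geq1.\]
\end{Definition}

For $\xi\in C^\infty([0,1],\hg)$, a \emph{$\xi$-solution} is a norm differentiable curve $v_t$ in $V$ with
\[\dot v_t=\pi(\xi_t)v_t,\qquad 0\leq t\leq1.\]
By skew-symmetry, the scalar product of two $\xi$-solutions is constant. In particular, a $\xi$-solution is determined by its initial value.

\begin{Definition}(Regular representations)
A continuous representation $(\pi,V)$ is \emph{norm regular} if, for all $v\in V$ and all $\xi$, there is a $\xi$-solution $v^\xi_t$ starting at $v$, and $\xi\mapsto v_1^\xi$ is smooth as a map into $\cH_V$. It is \emph{strongly regular} if, in addition, $t\mapsto v_t^\xi$ and $\xi\mapsto v_1^\xi$ are smooth for the strong topology on $V$.
\end{Definition}

Strong regularity is the notion used in \cite[Thm.~7.3]{JN19}. The weakly regular representations of \cite{JN19} are also norm regular, since the weak topology used there is finer than the norm topology.

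\section{Differentiation and integration of representations}\label{sec:int}

In Subsection~\ref{sub:der} we establish the properties of derived representations needed for part B. In Subsection~\ref{sub:glob} we integrate norm regular representations to projective representations.

\subsection{Properties of derived representations}\label{sub:der}

Let $(\rho,\cH)$ be a smooth representation of a central extension $\hG$ with Lie algebra $\hg$. The space $\cH^\infty$ is $\hG$-invariant, and differentiation of orbit maps at $\one$ defines the \emph{derived representation} $(\dd\rho,\cH^\infty)$ of $\hg$ (cf.\ \cite{Ne10b}). By the chain rule, $\rho(x_t)v$ is a $\delta x$-solution for every smooth curve $x_t$ in $\hG$ and every $v\in\cH^\infty$.

Part (b) of the next lemma is a case of the known fact that regularity passes to extensions (cf.\ \cite[38.6]{KM97}).

\begin{Lemma}{\rm(Lifting curves)}\label{lift}
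\begin{itemize}
\item[\rm(a)] Let $g\colon[0,1]\to G$ be smooth with $g_0=\one$, and let $\xi$ be a smooth lift of $\delta g$ to $\hg$. Then $g$ has a smooth lift $x$ to $\hG$ with $x_0=\one$ and $\delta x=\xi$.
\item[\rm(b)] If $G$ is regular, then so is $\hG$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Choose any smooth lift $y$ of $g$ with $y_0=\one$. Then $\xi-\delta y$ is real valued, and since $\T$ is central, we can take
\begin{equation}\label{correct}
x_t=y_t\exp\Big(2\pi i\int_0^t(\xi-\delta y)_\tau\,d\tau\Big).
\end{equation}

(b) For $\xi\in C^\infty([0,1],\hg)$, let $g^\xi$ solve $\delta g=q\xi$, $g_0=\one$. The point $g^\xi_t$ is the endpoint of the solution for $\tau\mapsto t\,q\xi_{t\tau}$, so it is smooth in $(\xi,t)$. By (a), there is a lift $x^\xi$ with $x_0^\xi=\one$ and $\delta x^\xi=\xi$. Fix a curve $\eta$ and a smooth local section $\kappa$ of $q$ with $\kappa(\one)=\one$. As $[0,1]$ is compact,
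\[y_t^\xi=\kappa\big(g_t^\xi(g_t^\eta)^{-1}\big)\,x_t^\eta\]
is defined for all $t$ when $\xi$ is near $\eta$. This lift of $g^\xi$ is smooth in $(\xi,t)$, so \eqref{correct} shows that $x_1^\xi$ is smooth in $\xi$.
\end{proof}

The following lemma is \cite[Lemma~3.24]{JN19}. Its proof uses the same mean value estimate as \cite[Prop.~3.23]{JN19}, which is due to Gl\"ockner. By working with a class of maps that is closed under differentiation, we only have to consider first derivatives.

\begin{Lemma}{\rm(Strong smoothness of orbit maps)}\label{orbit}
The representation $\pi=\dd\rho$ is continuous, and the orbit map $\hG\to\cH^\infty$ of every smooth vector is smooth for the strong topology.
\end{Lemma}

\begin{proof}
Let $O$ be open in a locally convex space $E$. Call $f\colon O\to\cH$ \emph{$\rho$-smooth} if $(x,y)\mapsto\rho(x)f(y)$ is smooth on $\hG\times O$. Such a map is smooth and takes values in $\cH^\infty$. Differentiating in $y$, or repeatedly in $x$ along left invariant vector fields, we see that
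\[(y,h)\mapsto Df(y)h\qquad\text{and}\qquad(\bz,y)\mapsto\pi_n(\bz)f(y)\]
are again $\rho$-smooth. For constant $f$, this proves that $\pi$ is continuous. The orbit map of a smooth vector is $\rho$-smooth in every chart. As the class of $\rho$-smooth maps is closed under $D$, it suffices to show that each of its members $f$ is strongly continuous and that its difference quotients converge strongly.

The $y$-derivative of $\pi_n(\bz)f(y)$ is $\pi_n(\bz)Df(y)h$, as one sees by pairing with a smooth vector and moving the operators to the other side. The mean value inequality in $\cH$ therefore gives
\begin{equation}\label{mvt}
p_B\big(f(y+h)-f(y)-w\big)\leq\sup_{0\leq r\leq1}p_B\big(Df(y+rh)h-w\big)
\end{equation}
whenever $w\in\cH^\infty$ and $y+[0,1]h\subseteq O$.

Fix $y$ and $B$. The continuous function $(\bz,k,h)\mapsto\|\pi_n(\bz)Df(y+k)h\|$ vanishes at the origin, so it is at most $1$ on a product $N\times N'\times N'$ of balanced $0$-neighbourhoods with $y+N'\subseteq O$. Choose $\lambda>0$ with $B\subseteq\lambda N$. Then \eqref{mvt} with $w=0$ yields
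\[p_B\big(f(y+h)-f(y)\big)\leq\varepsilon\lambda^n\qquad\text{for }h\in\varepsilon N',\ 0<\varepsilon\leq1.\]
Thus every $\rho$-smooth map is strongly continuous, and this includes $Df$. Now apply \eqref{mvt} to $th$ and $w=tDf(y)h$, and divide by $|t|$. The right hand side tends to $0$ with $t$, so the difference quotients converge strongly.
\end{proof}

\begin{Proposition}{\rm(Regularity)}\label{derreg}
If $G$ is regular, then $(\dd\rho,\cH^\infty)$ is strongly regular.
\end{Proposition}

\begin{proof}
With $x^\xi$ as in Lemma~\ref{lift}(b), we have $v_t^\xi=\rho(x_t^\xi)v$. Now use Lemma~\ref{orbit} and the chain rule.
\end{proof}

We next adapt the uniqueness argument of \cite[Prop.~3.4]{JN19} to two possibly different extensions. Call a subspace $V\subseteq\cH^\infty$ an \emph{invariant domain} if it is dense in $\cH$ and invariant under $\rho$ and $\dd\rho$.

\begin{Proposition}{\rm(Infinitesimal intertwiners)}\label{infint}
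Let $G$ be connected, let $(\rho,\cH)$ and $(\rho',\cH')$ be smooth representations of $\hG$ and $\hG'$, and let $\phi\colon\hg\to\hg'$ be an isomorphism of central extensions. Suppose that a linear isometry $U\colon\cH\to\cH'$ maps an invariant domain $V$ into $(\cH')^\infty$, and that $U\dd\rho(\xi)=\dd\rho'(\phi\xi)U$ on $V$ for all $\xi\in\hg$. Then $\ol U$ intertwines the induced actions of $G$ on $\bP(\cH)$ and $\bP(\cH')$.
\end{Proposition}

\begin{proof}
Join $\one$ to a given element of $G$ by a smooth curve $g_t$, and put $\xi=\sigma\delta g$. Lemma~\ref{lift}(a) gives lifts $x$ and $x'$ starting at $\one$ with $\delta x=\xi$ and $\delta x'=\phi\xi$. For $v\in V$, both $U\rho(x_t)v$ and $\rho'(x'_t)Uv$ are $\phi\xi$-solutions starting at $Uv$. Hence they agree, and $U\rho(x_1)=\rho'(x_1')U$ by density.
\end{proof}

\subsection{Globalisation to projective representations}\label{sub:glob}

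Let $(\pi,V)$ be a norm regular representation of a central extension $\hg$ with section $\sigma$, and put $\cH=\cH_V$. We do not assume that $\hg$ is the Lie algebra of a group.

Write $S(\xi)v=v_1^\xi$. If $r\colon[0,1]\to[0,1]$ is smooth and $v_t$ is a $\xi$-solution, then $v_{r(t)}$ is a solution for $r'\cdot(\xi\circ r)$. The case $r(t)=1-t$ shows that the linear isometry $S(\xi)\colon V\to V$ is onto. We regard it as a unitary operator on $\cH$.

\begin{Lemma}{\rm(Joint smoothness)}\label{joint}
For every $v\in V$, the $\cH$-valued maps $(\xi,t)\mapsto v_t^\xi$ and $(\xi,t,\zeta)\mapsto\pi(\zeta)v_t^\xi$ are smooth, where $\zeta$ ranges over $\hg$.
\end{Lemma}

\begin{proof}
We follow $\xi$ up to time $t$, and then follow the constant curve $\zeta$. To do so smoothly, choose smooth maps $a,b\colon[0,1]\to[0,1]$ with $a(0)=0$, $a=1$ on $[\frac13,1]$, $b=0$ on $[0,\frac23]$ and $b(1)=1$. By the exponential law, the curve
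\[\theta_\tau=t\,a'(\tau)\,\xi_{ta(\tau)}+b'(\tau)\,\zeta\]
depends smoothly on $(\xi,t,\zeta)$. Hence
\[F(\xi,t,\zeta):=S(\theta)v=S(\zeta)v_t^\xi\]
is smooth. Now $r\mapsto F(\xi,t,r\zeta)$ is the $\zeta$-solution starting at $v^\xi_t$. So $v_t^\xi=F(\xi,t,0)$, and $\pi(\zeta)v_t^\xi$ is the derivative of $F$ at $(\xi,t,0)$ in the direction $(0,0,\zeta)$.
\end{proof}

\begin{Lemma}{\rm(Variation of the path)}\label{flat}
Let $\gamma\colon[0,1]^2\to G$ be smooth with $\gamma(s,0)=\one$, and put $\xi=\sigma\delta_t\gamma$. There is a smooth lift $\eta^1$ of $\delta_s\gamma(\cdot,1)$ to $\hg$ such that $s\mapsto S(\xi(s,\cdot))v_0$ is an $\eta^1$-solution for every $v_0\in V$.
\end{Lemma}

\begin{proof}
By \eqref{MC}, the function $c=\partial_s\xi-\partial_t\sigma\delta_s\gamma-[\sigma\delta_s\gamma,\xi]$ takes values in the central subalgebra $\R$. Therefore $\eta(s,t):=\sigma\delta_s\gamma(s,t)+\int_0^tc(s,\tau)\,d\tau$ is a lift of $\delta_s\gamma$ with
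\[\partial_t\eta-\partial_s\xi=[\xi,\eta],\qquad\eta(s,0)=0.\]
Let $v(s,\cdot)$ be the $\xi(s,\cdot)$-solution starting at $v_0$. By Lemma~\ref{joint}, both $v$ and
\[\Delta:=\partial_sv-\pi(\eta)v\]
are smooth maps $[0,1]^2\to\cH$, and $\Delta(s,0)=0$. For fixed $w\in V$, the linear map $\zeta\mapsto\pi(\zeta)w$ is continuous, so the product rule for the scalar product gives
\begin{align*}
\la w,\partial_t\Delta\ra
&=\partial_t\la\pi(\eta)w,v\ra-\partial_s\la\pi(\xi)w,v\ra\\
&=\la\pi([\xi,\eta])w,v\ra+\la\pi(\eta)w,\pi(\xi)v\ra-\la\pi(\xi)w,\partial_sv\ra\\
&=\la\pi(\xi)w,\pi(\eta)v\ra-\la\pi(\xi)w,\partial_sv\ra
=-\la\pi(\xi)w,\Delta\ra.
\end{align*}
It follows that $\la w_t,\Delta(s,t)\ra$ is independent of $t$, hence zero, for every $\xi(s,\cdot)$-solution $w_t$. The endpoints $w_1$ exhaust $V$, so $\Delta(s,1)=0$. This is the assertion, with $\eta^1=\eta(\cdot,1)$.
\end{proof}

\begin{Proposition}{\rm(Projective integration)}\label{projint}
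If $G$ is 1-connected, then it has a smooth projective representation $\ol\rho$ on $\cH$ with the following properties.
\begin{itemize}
\item[\rm(i)] Every ray in $V$ is smooth, and the unitary lifts of each $\ol\rho(g)$ preserve $V$.
\item[\rm(ii)] Near $\one$, there is a lift $g\mapsto u(g)\in\U(\cH)$ of $\ol\rho$ with $u(\one)=\one$ such that $u^v(g):=u(g)v$ is smooth for all $v\in V$.
\item[\rm(iii)] Every $\xi\in\fg$ has a lift $\eta\in\hg$ with $T_\one u^v(\xi)=\pi(\eta)v$ for all $v\in V$.
\end{itemize}
\end{Proposition}

\begin{proof}
Use a chart centred at $\one$ to identify a $\one$-neighbourhood $W\subseteq G$ with a convex open subset of $\fg$, and write $t\cdot g$ for scalar multiplication in this chart. For $g\in W$, define
\[u(g):=S\big(t\mapsto\sigma\delta_t(t\cdot g)\big).\]
Then $u(\one)=\one$, and $u^v$ is smooth by norm regularity and the exponential law. Lemma~\ref{flat} with $\gamma(s,t)=t\cdot g_s$ shows:
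\begin{itemize}
\item[$(*)$] For every smooth curve $g_s$ in $W$, there is a smooth lift $\eta$ of $\delta g$ such that $u(g_s)v$ is an $\eta$-solution for all $v\in V$.
\end{itemize}
Taking a curve with $g_0=\one$ and $\dot g_0=\xi$, we obtain (iii).

Let $W'\subseteq W$ be a convex $\one$-neighbourhood with $W'W'\subseteq W$, and let $g,h\in W'$. The curves $s\cdot g$ and $(s\cdot g)h$ have the same logarithmic derivative. Their lifts $\eta$ and $\eta'$ from $(*)$ therefore differ by a real function, and
\[\exp\Big(2\pi i\int_0^s(\eta'-\eta)\Big)\,u(s\cdot g)u(h)v\qquad\text{and}\qquad u\big((s\cdot g)h\big)v\]
are $\eta'$-solutions starting at $u(h)v$. Comparing them at $s=1$ gives
\[u(gh)\in\T\,u(g)u(h).\]
By the monodromy principle, $\ol u$ agrees near $\one$ with a homomorphism $\ol\rho$ from $G$ to $\{A\in\U(\cH):AV=V\}/\T$. For nonzero $v\in V$, any $h\in G$ and $g$ near $\one$, we have $\ol\rho(hg)[v]=\ol\rho(h)[u^v(g)]$. So the ray $[v]$ is smooth.
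\end{proof}

\begin{Remark}(The linear case)
A unitary representation of $\fg$ itself corresponds to $\hg=\R\oplus\fg$ with $\sigma$ a homomorphism. Then $c=0$ in Lemma~\ref{flat} and $\eta'=\eta$ in the last proof. So $u$ is a local homomorphism, and the monodromy principle yields a smooth linear representation of $G$. This is the integration statement of \cite[Thm.~3.27]{JN19}, without barrelledness.
\end{Remark}

\section{Central extensions from projective representations}\label{sec:ext}

In this section, $G$ is arbitrary. A smooth representation of a central extension $\hG$ induces a smooth projective representation of $G$, because $\hG\to G$ has smooth local sections. We now reverse this process, using the following observation.

\begin{Lemma}{\rm(Recovering the phase)}\label{phase}
Let $M$ be a manifold, and let $F\colon M\to\bS(\cH)$ and $E\colon M\to\cH$ be maps such that $[F]$, $E$ and $\la F,E\ra$ are smooth. Then $F$ is smooth on the open set where $\la F,E\ra\neq0$.
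\end{Lemma}

\begin{proof}
The orthogonal projection $\la F,E\ra F$ of $E$ onto the line $[F]$ does not change if $F$ is replaced by a smooth local lift of $[F]$ to $\bS(\cH)$. It is therefore smooth, and we divide by $\la F,E\ra$.
\end{proof}

\begin{Theorem}{\rm(The Lie group $G^\sharp$)}\label{sharp}
Let $(\ol\rho,\cH)$ be a smooth projective representation of $G$, and let $\psi$ be a unit vector spanning a smooth ray. Put
\[G^\sharp=\{(g,u)\in G\times\U(\cH):\ol u=\ol\rho(g)\},\qquad q(g,u)=g,\qquad\rho(g,u)=u.\]
Then $G^\sharp$ has a manifold structure for which a map $f\colon M\to G^\sharp$ is smooth if and only if $q\circ f$ and $\rho(f)\psi$ are smooth. With this structure, $G^\sharp$ is a central extension of $G$, and every vector spanning a smooth ray is smooth for $\rho$. In particular, $\rho$ is a smooth representation inducing $\ol\rho$.
\end{Theorem}

\begin{proof}
The map $(g,u)\mapsto(g,u\psi)$ is a $\T$-equivariant bijection from $G^\sharp$ onto
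\[\{(g,v)\in G\times\bS(\cH):[v]=\ol\rho(g)[\psi]\},\]
the pullback of the Hopf bundle along the orbit map of $[\psi]$. This makes $G^\sharp$ a smooth principal $\T$-bundle over $G$. The description of the smooth maps into $G^\sharp$ is the universal property of the pullback. In particular, $x\mapsto\rho(x)\psi$ is smooth.

Let $\chi$ and $\chi'$ be non-orthogonal unit vectors such that $x\mapsto\rho(x)\chi$ is smooth and $[\chi']$ is a smooth ray. Lemma~\ref{phase} applies to $F(x)=\rho(x)\chi'$ and $E(x)=\rho(x)\chi$, since $\la F,E\ra$ is a nonzero constant. Thus $x\mapsto\rho(x)\chi'$ is smooth. Given any smooth ray, density provides a smooth ray orthogonal neither to it nor to $[\psi]$. Two such steps therefore show that every vector spanning a smooth ray has a smooth orbit map.

It remains to show that $(x,y)\mapsto x^{-1}y$ is smooth. It covers a smooth map into $G$, so we need only consider $F(x,y)=\rho(x^{-1}y)\psi$, and we know that $[F]$ is smooth. Fix $(x_0,y_0)$ and put $\chi=F(x_0,y_0)$. The ray $[\chi]$ is smooth, because it lies in the orbit of $[\psi]$. By the preceding paragraph,
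\[\la F(x,y),\chi\ra=\la\rho(y)\psi,\rho(x)\chi\ra\]
is smooth, and it equals $1$ at $(x_0,y_0)$. Lemma~\ref{phase} with $E=\chi$ shows that $F$ is smooth near $(x_0,y_0)$.
\end{proof}

\begin{Proposition}{\rm(Lifting intertwiners)}\label{liftint}
Let $(\rho,\cH)$ and $(\rho',\cH')$ be smooth representations of central extensions $\hG$ and $\hG'$. Let $U\colon\cH\to\cH'$ be a linear isometry such that $\ol U$ intertwines the induced actions of $G$ on rays. Then there is a unique isomorphism $\Phi\colon\hG\to\hG'$ of central extensions with
\begin{equation}\label{Phi}
U\rho(x)=\rho'(\Phi(x))U\qquad\text{for all }x\in\hG.
\end{equation}
\end{Proposition}

\begin{proof}
If $x\in\hG$ and $x'\in\hG'$ lie over the same point of $G$, then the isometries $U\rho(x)$ and $\rho'(x')U$ agree on rays, so they differ by a factor in $\T$. Hence exactly one $\Phi(x)$ over $q(x)$ satisfies \eqref{Phi}. By uniqueness, $\Phi$ is a homomorphism which is the identity on $\T$. Let $\kappa$ and $\kappa'$ be smooth sections of $\hG$ and $\hG'$ over an open subset of $G$, and write $\Phi(\kappa(g)z)=\kappa'(g)\beta(g)z$ with $\beta(g)\in\T$. For $v\in\cH^\infty$ and $v'\in(\cH')^\infty$, equation \eqref{Phi} gives
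\[\la\rho'(\kappa'(g))v',U\rho(\kappa(g))v\ra=\beta(g)\la v',Uv\ra.\]
By density, we can choose $\la v',Uv\ra\neq0$. So $\beta$ is smooth, and $\Phi$ is a diffeomorphism.
\end{proof}

The case $U=\one$ shows that the Lie group structure on $G^\sharp$ is independent of $\psi$.

\section{Lie algebra extensions and periods}\label{sec:la}

We now combine Proposition~\ref{projint} with Theorem~\ref{sharp}, and check that the resulting group has the expected Lie algebra.

\begin{Theorem}{\rm(Integration of norm regular representations)}\label{integrate}
Let $G$ be 1-connected, and let $(\pi,V)$ be a norm regular representation of a central extension $\hg$ of $\fg$. Then there are a central extension $G^\sharp$ of $G$ with Lie algebra $\fg^\sharp$, a smooth representation $(\rho,\cH_V)$ of $G^\sharp$ for which $V$ is an invariant domain, and an isomorphism $j\colon\fg^\sharp\to\hg$ of central extensions such that
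\begin{equation}\label{jdef}
\dd\rho(a)|_V=\pi(j(a))\qquad\text{for all }a\in\fg^\sharp.
\end{equation}
\end{Theorem}

\begin{proof}
Take $\ol\rho$ and $u$ from Proposition~\ref{projint}, and apply Theorem~\ref{sharp} with a unit vector $\psi\in V$. Then $V$ is $\rho$-invariant and consists of smooth vectors, and $\kappa(g)=(g,u(g))$ is a smooth local section of $G^\sharp$ with $\kappa(\one)=\one$.

Write $a\in\fg^\sharp$ as $T_\one\kappa(\xi)+c$ with $\xi\in\fg$ and $c\in\R$. By Proposition~\ref{projint}(iii), some lift $j(a)\in\hg$ of $\xi$ satisfies \eqref{jdef}. In particular, $V$ is $\dd\rho$-invariant. The lift is unique, because $\R$ acts faithfully on $V$. By uniqueness, $j$ is a Lie algebra homomorphism which is the identity on $\R$.

Finally, $b\mapsto(qb,\operatorname{Im}\la\psi,\pi(b)\psi\ra)$ is a topological isomorphism $\hg\to\fg\times\R$, since its second component is a continuous functional that does not vanish on $\R$. The same holds for $\fg^\sharp$ and $\dd\rho$. In these coordinates, $j$ is the identity.
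\end{proof}

Let $\Omega$ be the left invariant 2-form on $G$ defined by the cocycle $\omega$ of $\hg$. The \emph{period homomorphism} $\operatorname{per}_\omega\colon\pi_2(G)\to\R$ is given by integrating $\Omega$ over smooth representatives $\bS^2\to G$ \cite[Def.~5.8]{Ne02}. The following is the classical integrality of the curvature of a circle bundle (cf.\ \cite[Prop.~5.11]{Ne02}).

\begin{Proposition}{\rm(Integrality of periods)}\label{periods}
If $\hg$ is the Lie algebra of a central extension $\hG$ of $G$, then $\operatorname{per}_\omega(\pi_2(G))\subseteq\Z$.
\end{Proposition}

\begin{proof}
The left invariant 1-form $\alpha$ on $\hG$ with $\alpha_\one=\mathrm{id}-\sigma q\colon\hg\to\R$ satisfies $d\alpha=-q^*\Omega$. Given a smooth map $f\colon\bS^2\to G$, choose smooth lifts $f_\pm$ over the two closed hemispheres. On the equator, $f_+=f_-z$ for a smooth map $z\colon\bS^1\to\T$. By Stokes' Theorem,
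\[-\int_{\bS^2}f^*\Omega=\int_{\bS^1}(f_+^*\alpha-f_-^*\alpha)=\frac1{2\pi i}\int_{\bS^1}\frac{dz}{z}\in\Z.\qedhere\]
\end{proof}

Together with Theorem~\ref{integrate}, this has the following consequence.

\begin{Corollary}{\rm(The period condition is automatic)}
If $G$ is 1-connected and $\hg$ has a norm regular representation, then $\operatorname{per}_\omega(\pi_2(G))\subseteq\Z$.
\end{Corollary}

\section{The main theorem}\label{sec:main}

It remains to express these results in terms of the categories of \cite[Def.~7.1]{JN19}, to which we add a category $\cIII_n$.

\begin{Definition}(The categories)
\begin{itemize}
\item[$\cI$.] An object $(\ol\rho,\cH,[\psi])$ is a smooth projective representation of $G$ with a smooth ray. A morphism is a linear isometry $U$ with $[U\psi]=[\psi']$ and $\ol U\circ\ol\rho(g)=\ol\rho{}'(g)\circ\ol U$ for all $g\in G$.
\item[$\cII$.] An object $(\hG,\rho,\cH,[\psi])$ is a smooth representation of a central extension of $G$ with a ray in $\cH^\infty$. A morphism $(\Phi,U)$ consists of an isomorphism of central extensions and a linear isometry, with $[U\psi]=[\psi']$ and $U\rho(x)=\rho'(\Phi(x))U$ for all $x\in\hG$.
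\item[$\cIII$.] An object $(\hg,\pi,V,[\psi])$ is a continuous representation of a central extension of $\fg$ with a ray in $V$. A morphism $(\phi,U)$ consists of an isomorphism of central extensions and a linear isometry $V\to V'$, with $[U\psi]=[\psi']$ and $U\pi(\xi)=\pi'(\phi\xi)U$ for all $\xi\in\hg$.
\end{itemize}
The norm regular objects form a full subcategory $\cIII_n$ of $\cIII$. The strongly regular objects with $\operatorname{per}_\omega(\pi_2(G))\subseteq\Z$ form a full subcategory $\cIII_r$ of $\cIII_n$.
\end{Definition}

Differentiation defines a functor $\dd\colon\cII\to\cIII$, which sends $(\hG,\rho,\cH,[\psi])$ to $(\hg,\dd\rho,\cH^\infty,[\psi])$ and $(\Phi,U)$ to $(T_\one\Phi,U|_{\cH^\infty})$. The following is \cite[Thm.~7.3]{JN19}, with part C strengthened.

\begin{Theorem}{\rm(Main theorem)}\label{main}
Let $G$ be a locally convex Lie group.
\begin{itemize}
\item[\rm A)] Passing to rays is an equivalence of categories $\cII\to\cI$.
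\item[\rm B)] For connected $G$, the functor $\dd\colon\cII\to\cIII$ is fully faithful. For regular $G$, it takes values in $\cIII_r$.
\item[\rm C)] For 1-connected $G$, there is a functor $\mathbf I\colon\cIII_n\to\cII$ with natural bijections
\[\Hom_{\cII}(\mathbf IX,Y)\cong\Hom_{\cIII}(X,\dd Y).\]
In particular, if $G$ is 1-connected and regular, then the restriction of $\mathbf I$ to $\cIII_r$ is left adjoint to $\dd\colon\cII\to\cIII_r$.
\end{itemize}
\end{Theorem}

\begin{proof}
A) The functor is fully faithful by Proposition~\ref{liftint}, and Theorem~\ref{sharp} provides a preimage of every object.

\smallskip
B) The second assertion follows from Propositions~\ref{derreg} and~\ref{periods}. For the first, we prove slightly more. Let $Y=(\hG,\rho,\cH,[\psi])$ and $Y'$ be objects of $\cII$, let $V$ be an invariant domain containing $\psi$, and put $Y_V=(\hg,\dd\rho|_V,V,[\psi])$. We claim that, for connected $G$, the map
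\begin{equation}\label{bij}
\Hom_{\cII}(Y,Y')\to\Hom_{\cIII}(Y_V,\dd Y'),\qquad(\Phi,U)\mapsto(T_\one\Phi,U|_V)
\end{equation}
is bijective. The case $V=\cH^\infty$ says that $\dd$ is fully faithful.

The map is injective because $U|_V$ determines $U$, and $U$ determines $\Phi$. Given a morphism $(\phi,U)\colon Y_V\to\dd Y'$, extend $U$ to $\cH$. By Propositions~\ref{infint} and~\ref{liftint}, it is part of a morphism $(\Phi,U)\colon Y\to Y'$. Differentiating \eqref{Phi}, we find
\[\dd\rho'(T_\one\Phi(\xi))U\psi=U\dd\rho(\xi)\psi=\dd\rho'(\phi\xi)U\psi.\]
The difference $T_\one\Phi(\xi)-\phi\xi$ lies in $\R$ and annihilates $U\psi\neq0$, so it is zero. This proves surjectivity.

\smallskip
C) For an object $X=(\hg,\pi,V,[\psi])$ of $\cIII_n$, let $\mathbf IX=(G^\sharp,\rho,\cH_V,[\psi])$ and $j$ be as in Theorem~\ref{integrate}. Then $(j^{-1},\mathrm{id}_V)$ is an isomorphism $X\to(\mathbf IX)_V$. Composing it with the inclusion $V\subseteq\cH_V^\infty$ gives a morphism $e_X\colon X\to\dd\mathbf IX$. By \eqref{bij},
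\[\Hom_{\cII}(\mathbf IX,Y)\to\Hom_{\cIII}(X,\dd Y),\qquad m\mapsto\dd m\circ e_X\]
is bijective for every $Y$, and it is clearly natural in $Y$. For $k\colon X\to X'$, let $\mathbf Ik$ be the unique morphism with $\dd(\mathbf Ik)\circ e_X=e_{X'}\circ k$. Uniqueness makes $\mathbf I$ a functor, and the defining equation gives naturality in $X$.
\end{proof}

\end{document}
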